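# Bayesian Quickest Change-Point Detection with Sampling Right Constraints: The Optimal Delay up to a Vanishing Term

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Bayesian quickest change detection when each observation uses up a sampling right and new rights arrive at random. Geng, Bayraktar and Lai showed that greedy sampling is first order optimal under quick-convergence assumptions, and asked for higher order solutions. We solve the problem up to an additive $o(1)$. Assuming only a finite Kullback–Leibler divergence, we prove that the greedy scheme is within an explicit constant of the optimal delay, and that planning the first $T$ slots makes the gap exponentially small in $T$. Both bounds are uniform in the false alarm level, the initial rights, the capacity and the arrival law. In the non-arithmetic case we find the exact limiting loss of a sampling rule and a scheme whose loss vanishes. We expand the optimal delay through its constant term and determine exactly when that term is finite. When rights arrive one at a time, greedy sampling always loses a positive constant, while an explicit scheme that first saves and then spends is optimal up to $o(1)$.

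## I. Introduction

In Bayesian quickest detection [1], the density of a sequence of observations changes from $f_0$ to $f_1$ at a geometric time with parameter $\rho$. An observer minimizes the average detection delay (ADD) while keeping the probability of false alarm (PFA) below $\alpha$.

A sensor that runs on stored or harvested energy cannot observe in every slot. Geng, Bayraktar and Lai [2] model this by sampling rights, which arrive at random and are kept in a store of finite capacity. Their greedy scheme samples whenever it can and stops when the posterior probability of a change reaches $1-\alpha$. Under two quick-convergence assumptions, they prove [2, Theorems 5 and 6] that its delay and the optimal delay $\mathrm{ADD}^*(\alpha)$ both equal
$$\frac{|\log\alpha|}{q}(1+o(1)),\qquad q=\tilde pD+|\log(1-\rho)| .$$
Here $D=D(f_1\|f_0)$, and $\tilde p$ is the long-run rate of greedy sampling. This leaves an error of order $o(|\log\alpha|)$. Higher order solutions, and a simple scheme for a fixed budget of rights, are posed as open problems in [2].

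This paper answers both questions, for finite and infinite capacity.

1. The greedy scheme is within $(D+3)/\rho^2$ of $\mathrm{ADD}^*(\alpha)$ for every $\alpha$, and the term $D/\rho^2$ is sharp as $\rho\to0$ (Theorem 1).
2. A scheme that plans only its first $T$ slots is within $(D+3+\rho T)(1-\rho)^T/\rho^2$ of the optimum (Theorem 2). Thus $o(1)$-optimality needs no hypothesis beyond $D<\infty$.
3. In the non-arithmetic case, the limiting loss of a sampling rule is its excess cost in a control problem that does not involve $\alpha$ (Theorem 3).
4. In the same case, we give a necessary and sufficient condition for $\mathrm{ADD}^*(\alpha)-|\log\alpha|/q$ to converge, and we identify the limit. In the arithmetic case with finite capacity, a periodic function replaces the limit (Theorem 4).
5. For unit arrivals we solve the control problem explicitly (Theorem 5).

Several other works are related. Bayraktar and Kravitz [3] treat observation rights in continuous time, and Geng and Lai [4] treat the minimax problem. For energy harvesting sensors, Dey [5] (non-Bayesian) and Naha and Dey [6] (Bayesian) approximate the performance of given procedures by nonlinear renewal theory. Expansions of that kind are also known without a sampling constraint [7], [8], and under a constraint on the mean number of pre-change samples [9]. Lo and Bloch [10] find a square-root second order term under a covertness constraint. We know of no earlier lower bound for the problem of [2] that is accurate to $O(1)$ or $o(1)$.

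Our method borrows several ideas. Obtaining $o(1)$-optimality from an auxiliary one-sided test is due to Lorden [11]. Rewriting the risk through a function of the posterior appears in Beibel [12]. Our convexity inequality is an instance of Blackwell's comparison of experiments [13]. Saving before spending is familiar in energy harvesting communication [14].

Section II gives the model. Section III contains the non-asymptotic results and Section IV the asymptotic ones. Section V concludes, and the proofs are in the appendices.

## II. Model

The change-point satisfies $P(\Lambda=0)=\pi\in[0,1)$ and $P(\Lambda=\lambda)=(1-\pi)\rho(1-\rho)^{\lambda-1}$ for $\lambda\ge1$, where $0<\rho<1$. Given $\Lambda$, the variables $X_k$ are independent, with density $f_0$ for $k<\Lambda$ and $f_1$ for $k\ge\Lambda$. Our only standing assumption is $0<D<\infty$.

The number of rights arriving in slot $k$ is $\nu_k$. These numbers are i.i.d. and independent of $(\Lambda,X)$, and $p_i=P(\nu_1=i)$. The capacity is $C\in\{0,1,\dots,\infty\}$, and the observer starts with a finite number $N_0=N\le C$ of rights. In slot $k$ she has $s_k$ rights available and chooses $\mu_k\in\{0,1\}$ with $\mu_k\le s_k$:
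$$s_k=N_{k-1}+\nu_k,\qquad N_k=(s_k-\mu_k)\wedge C .$$
She sees $X_k$ if $\mu_k=1$. We call slot $k$ a *miss* if $s_k=0$, and a *skip* if $s_k\ge1$ and $\mu_k=0$. The *greedy* rule $\tilde\mu$ never skips. The limited sampling right problem of [2] is the case $p_0=1$.

Let $\mathcal F_k$ be generated by the arrivals and observations up to slot $k$ and by an independent randomization variable. The decision $\mu_k$ depends on $\mathcal F_{k-1}$ and $\nu_k$. The alarm time $\tau$ is an $\{\mathcal F_k\}$-stopping time, so it may use $N_k$, as the optimal rule in [2] does. Sampling rules are defined for all $k$, also after $\tau$. Put
$$\mathrm{ADD}=\mathbb E(\tau-\Lambda)^+,\qquad \mathrm{PFA}=P(\tau<\Lambda),\qquad \mathrm{ADD}^*(\alpha)=\inf_{\mathrm{PFA}\le\alpha}\mathrm{ADD}.$$
Only strategies with $\mathbb E\tau<\infty$ need be considered.

We write $L=|\log\alpha|$ and $d=|\log(1-\rho)|$. For $a\in[0,1]$, let
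$$f_a=af_1+(1-a)f_0,\quad l_a=\log\frac{f_a}{f_0},\quad l=l_1,\quad I(a)=D(f_a\|f_0),\quad \Phi(a)=a+\rho(1-a).$$
The function $I$ is convex and strictly increasing, with $I(0)=0$ and $I(1)=D$.

Let $\pi_k=P(\Lambda\le k\mid\mathcal F_k)$, $a_k=\Phi(\pi_{k-1})$, $Y_k=-\log(1-\pi_k)\ge0$ and $y=Y_0$. Given $\mathcal F_{k-1}$ and $\nu_k$, the density of $X_k$ is $f_{a_k}$. Bayes' rule and Wald's identity give
$$Y_k=Y_{k-1}+d+\mu_kl_{a_k}(X_k),\qquad \mathbb EY_\tau=y+d\,\mathbb E\tau+\mathbb E\sum_{k\le\tau}\mu_kI(a_k).\tag{1}$$
Also $\mathrm{PFA}=\mathbb Ee^{-Y_\tau}$. Since the prior is memoryless, $\mathrm{ADD}=\mathbb E\tau-\mathbb E\Lambda+\mathrm{PFA}/\rho$, where $\mathbb E\Lambda=(1-\pi)/\rho$. We therefore use the Lagrangian cost
$$U_b(\tau,\mu)=\mathbb E\tau+e^b\,\mathrm{PFA}=\mathrm{ADD}+\mathbb E\Lambda+(e^b-1/\rho)\,\mathrm{PFA},\qquad J_b=\inf U_b.\tag{2}$$

## III. Problems with an Arbitrary Sampling Right Constraint

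### A. An Auxiliary Stopping Problem

Let $\mathbb E_1$ and $P_1$ refer to greedy sampling when every $X_k$ has density $f_1$, and put $S_k=\sum_{i\le k}(d+\mu_il(X_i))$. For a function $v(x,n)$, define
$$\mathcal Av(x,n)=\int v(x+l,n)f_1,\qquad \hat v(x,s)=\begin{cases}v(x,0),&s=0,\\ \mathcal Av(x,(s-1)\wedge C),&s\ge1,\end{cases}$$
and $\mathcal Pv(x,n)=\mathbb E\,\hat v(x+d,n+\nu_1)$. Thus $\mathcal P$ is the transition operator of $(x+S_k,N_k)$ under $P_1$.

Set $u_0(x,n)=e^{-x}$ and $u_{j+1}=\min\{e^{-x},1+\mathcal Pu_j\}$. These functions decrease to a limit $u\ge0$ with
$$u=\min\{e^{-x},\,1+\mathcal Pu\}.\tag{3}$$
This is the equation of a one-sided test with cost one per slot and terminal cost $e^{-x}$. It involves neither $\alpha$ nor a sampling decision. Put $\bar c=(D+1)/\rho$.

**Lemma 1.**

(a) *The function $u(x,n)$ is concave and nondecreasing in $e^{-x}$, and $(1/\rho)$-Lipschitz in $x$.*

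(b) *We have $\mathcal Au\le u\le\mathcal Au+\bar c$. For $n<C$, we have $\mathcal Au(\cdot,n)\le u(\cdot,n+1)\le u(\cdot,n)$.*

(c) *There are thresholds $\log\rho\le\theta_0\le\theta_1\le\dots\le0$ such that $u(x,n)=e^{-x}$ if and only if $x\ge\theta_n$.*

For the detection problem, define
$$\tau_b=\inf\{k\ge0:Y_k\ge b+\theta_{N_k}\},$$
$$r_k=\mathbb E[u(Y_k-b,N_k)\mid\mathcal F_{k-1},\nu_k]-\hat u(Y_{k-1}+d-b,s_k).$$
The variable $r_k$ is the loss in slot $k$ relative to the auxiliary problem. Let $\chi(t)=t(D+2-\log t)$ and $\varepsilon_T=\sum_{k>T}\chi((1-\rho)^k)$. Summing the series and using $d(1-\rho)\le\rho$ gives
$$\varepsilon_T+(1-\rho)^T\le(D+3+\rho T)(1-\rho)^T/\rho.\tag{4}$$

**Lemma 2.** *Let $\mu$ be any sampling rule.*

(a) *If $\mu_k=1$, then $0\le r_k\le\chi(1-a_k)/\rho$. At a skip, $0\le r_k\le\bar c$. At a miss, $r_k=0$. Moreover, $D-I(a)\le\chi(1-a)$ and $\sum_{k>T}\mathbb E\chi(1-a_k)\le\varepsilon_T$.*

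(b) *If $\mathbb E\tau<\infty$, then*
$$U_b(\tau,\mu)\ \ge\ \mathbb E[\tau+u(Y_\tau-b,N_\tau)]\ \ge\ u(y-b,N)+\mathbb E\sum_{k\le\tau}r_k.\tag{5}$$
*The second inequality is an equality if $\tau\le\tau_b$, and both are equalities if $\tau=\tau_b$. If the expected number of skips is finite, then $\mathbb E\tau_b<\infty$.*

*Proof.* Both lemmas are proved in Appendix A. ∎

### B. Non-Asymptotic Bounds

The scheme of [2] is $(\tilde\tau,\tilde\mu)$, where $\tilde\tau=\inf\{k\ge0:\pi_k\ge1-\alpha\}$.

**Theorem 1.** *For all $\alpha\in(0,1)$, all $\pi,N,C$ and all arrival laws, $(\tilde\tau,\tilde\mu)$ has $\mathrm{PFA}\le\alpha$ and*
$$\mathrm{ADD}(\tilde\tau,\tilde\mu)-\mathrm{ADD}^*(\alpha)\le\frac{D+3}{\rho^2}.$$
*For each $f_0,f_1,\rho$, the supremum of the left side over these parameters is at least $D(1-\rho)^2/\rho^2-1$.*

To close this gap, define a scheme $\delta(b,T)$ as follows. In the first $T$ slots it uses the sampling rule and stopping time $\sigma\le T$ that minimize
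$$\mathbb E\big[\sigma+e^{b-Y_\sigma}\mathbf 1_{\{\sigma<T\}}+u(Y_T-b,N_T)\mathbf 1_{\{\sigma=T\}}\big].\tag{6}$$
These are found by $T$ steps of backward induction. If $\sigma<T$, the scheme stops at $\sigma$. Otherwise it samples greedily and stops at the first $k\ge T$ with $Y_k\ge b+\theta_{N_k}$. For $b_0=\log(1/\rho)$, we let $\delta(b_0,T)$ stop at time $0$.

**Theorem 2.** *For all $T\ge0$, all $\alpha\in(0,1-\pi)$, all $N,C$ and all arrival laws, some randomization between two schemes $\delta(b',T)$ and $\delta(b'',T)$ has $\mathrm{PFA}=\alpha$ and*
$$\mathrm{ADD}-\mathrm{ADD}^*(\alpha)\le\frac{(D+3+\rho T)(1-\rho)^T}{\rho^2}.$$

Hence any choice $T=T_\alpha\to\infty$ is optimal up to $o(1)$, even if $N$, $C$ and the arrival law vary with $\alpha$.

For a fixed budget, [2, Proposition 2] gives an asymptotic upper bound on the delay. The next result gives the first order term for every budget, and Theorem 1 shows that the greedy scheme attains it.

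**Corollary 1.** *If $p_0=1$, then as $\alpha\to0$, uniformly in $N$,*
$$\mathrm{ADD}^*(\alpha)=\max\Big\{\frac{L}{D+d},\ \frac{L-ND}{d}\Big\}(1+o(1)).$$

*Proof.* Theorems 1 and 2 and Corollary 1 are proved in Appendix B. ∎

## IV. Problems with the Stochastic Sampling Right Constraint

From now on the parameters are fixed and $\alpha\to0$.

### A. Optimal Solution up to a Vanishing Term

Call the constraint *recurrent* if $p_0>0$ and either $C<\infty$ or $\mathbb E\nu_1\le1$. In that case the first miss $\eta$ of the greedy rule is a.s. finite from every initial state, and we put $\xi=S_\eta$ for $N_0=0$. Otherwise call the constraint *transient* and put $\xi=d+l(X_1)$. We use the following condition.

**(NA)** Under $P_1$, $\xi$ is not concentrated on $\omega\mathbb Z$ for any $\omega>0$.

**Remark 1.** If $p_0<1$, then (NA) follows from the usual assumption that $d+l(X_1)$ is non-arithmetic. Indeed, in the recurrent case there is a $t\ge1$ such that the support of $\xi$ contains $d$ and $d+t(d+z)$ for every $z$ in the support of $l(X_1)$.

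Consider two greedy observers who receive the same arrivals and start with $s$ and $s-1$ rights, where $1\le s\le C$. Let $\Delta_s$ be the probability that they sample in exactly the same slots, so that the extra right is useless. Put $\Delta_s=1$ for $s>C$, and
$$w(n)=\sum_{s=1}^n(1-\Delta_s),\qquad \tilde p=\lim_{k\to\infty}P(\tilde\mu_k=1),\qquad q=d+\tilde pD.$$

**Lemma 3.** *The limit $\tilde p$ exists. Under (NA), for each $n$ and locally uniformly in $z$,*
$$u(x+z,n)-u(x,0)\to-\frac{z+Dw(n)}{q}\qquad\text{as }x\to-\infty.$$

*Proof.* See Appendix C. ∎

The lemma turns the losses $r_k$ into explicit costs. Define
$$c_k=\mu_k\,(D-I(a_k))+D\Delta_{s_k}\mathbf 1_{\{k\text{ is a skip}\}},\qquad K^\mu=\sum_{k\ge1}\mathbb Ec_k,\qquad K=K(\pi,N)=\inf_\mu K^\mu.$$
A sample is charged for the information it lacks because the change may not have occurred. A skip is charged for the chance that the saved right is wasted.

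Let $K_T=\inf_\mu\sum_{k\le T}\mathbb Ec_k$. Continuing greedily after slot $T$ and using Lemma 2(a), we get
$$0\le K-K_T\le\varepsilon_T.\tag{7}$$
With $\mathcal Bg(a)=D-I(a)+\int g(af_1/f_a)f_a$, backward induction gives $K_0=0$ and
$$\begin{aligned}K_{T+1}(a,n)&=\mathbb E\,H_T(\Phi(a),n+\nu_1),\qquad H_T(a,0)=K_T(a,0),\\ H_T(a,s)&=\min\{D\Delta_s+K_T(a,s\wedge C),\ \mathcal BK_T(a,(s-1)\wedge C)\},\quad s\ge1.\end{aligned}\tag{8}$$
By (7), $K$ is a fixed point of this recursion. Let $\mu^*$ be the stationary rule that samples when $s_k\ge1$ and the second term attains the minimum at $(a_k,s_k)$, with $K$ in place of $K_T$. Put $b_\alpha=\log(1/(q\alpha))$.

**Theorem 3.** *Assume (NA).*

(a) $\ \mathrm{ADD}^*(\alpha)=u(y-b_\alpha,N)+\dfrac{K-1}{q}-\dfrac{1-\pi}{\rho}+o(1).$

(b) *Let $\mu$ not depend on $\alpha$. For any stopping rules that give $\mathrm{PFA}\le\alpha$ under $\mu$,*
$$\liminf_{\alpha\to0}\,[\mathrm{ADD}-\mathrm{ADD}^*(\alpha)]\ge(K^\mu-K)/q.$$
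*If $\mu$ has a finite expected number of skips, then for some $b=b_\alpha+o(1)$ the scheme $(\tau_b,\mu)$ has $\mathrm{PFA}\le\alpha$, and its excess delay converges to $(K^\mu-K)/q$.*

(c) *We have $K^{\mu^*}=K$. Suppose that $p_0=0$, or $C=0$, or $\mathbb E\nu_1>1$, or $C<\infty$ and $P(\nu_1\ge2)>0$. Then $\mu^*$ has a finite expected number of skips, so $(\tau_b,\mu^*)$ is optimal up to $o(1)$.*

*Proof.* See Appendix D. ∎

**Remark 2.** In every case one may follow the minimizers in (8) for $T$ slots and then sample greedily. By (b), the limiting loss is at most $\varepsilon_T/q$, so it vanishes if $T\to\infty$ slowly enough. Two cases are not covered by the second claim in (c). The first is a recurrent constraint with $C=\infty$. There $\Delta_s\equiv0$ and $K=0$, and the observer simply idles for $T$ slots. The second is treated in Section IV-C.

### B. Asymptotic Expansion of the Optimal Delay

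Call the constraint *exceptional* if $C=\infty$, $p_0>0$, and either $\mathbb E\nu_1=1$, or $\mathbb E\nu_1<1$ and $\mathbb E\nu_1^2=\infty$. The finite capacities of [2] are never exceptional.

**Theorem 4.**

(a) *Assume (NA). If $\int l^2f_1<\infty$ and the constraint is not exceptional, then*
$$\kappa=\lim_{x\to-\infty}[qu(x,0)+x]-1-\log q$$
*exists and is finite, and*
$$\mathrm{ADD}^*(\alpha)=\frac{|\log\alpha|+\kappa+K(\pi,N)+\log(1-\pi)-Dw(N)}{\tilde pD+|\log(1-\rho)|}-\frac{1-\pi}{\rho}+o(1).$$
*In all other cases, $\mathrm{ADD}^*(\alpha)-L/q$ is unbounded above.*

(b) *If (NA) fails, $C<\infty$ and $\int l^2f_1<\infty$, then $\mathrm{ADD}^*(\alpha)=L/q+\Pi(L)+o(1)$ for a continuous periodic function $\Pi$.*

*Proof.* See Appendix E. ∎

### C. Rights That Arrive One at a Time

The *saving* rule samples only when a right would otherwise overflow, that is, when $s_k>C$.

**Theorem 5.** *Assume (NA), $1\le C<\infty$, $p_0+p_1=1$ and $0<p_0<1$.*

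(a) *The saving rule attains $K$. Greedy sampling, with any stopping rules that give $\mathrm{PFA}\le\alpha$, satisfies*
$$\liminf_{\alpha\to0}\,[\mathrm{ADD}-\mathrm{ADD}^*(\alpha)]\ge\frac{p_0\wedge p_1}{q}\,\big[I(\Phi(\Phi(\pi)))-I(\Phi(\pi))\big]>0.$$

(b) *Use the saving rule for $\lceil b^{1/3}\rceil$ slots and the greedy rule afterwards. Stop as soon as $Y_k\ge b+\theta_0$. For some $b=b_\alpha+o(1)$, this scheme has $\mathrm{PFA}\le\alpha$ and $\mathrm{ADD}=\mathrm{ADD}^*(\alpha)+o(1)$.*

*Proof.* See Appendix F. ∎

**Remark 3.** This scheme needs no dynamic programming. From $N_0=0$, the process $S_k$ is a random walk with increments $d+\nu_kl(X_k)$. Let $\sigma=\inf\{k\ge1:S_k\ge0\}$. The two terms in (3) agree at $(\theta_0,0)$, so $e^{-\theta_0}=\mathbb E_1[\sigma+e^{-\theta_0-S_\sigma}]$. Spitzer's identities for ladder variables [15] then give
$$\theta_0=\log\frac{1-\mathbb E_1e^{-S_\sigma}}{\mathbb E_1\sigma}=-\sum_{k\ge1}\frac1k\,\mathbb E_1e^{-S_k^+}.$$
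This is the logarithm of an $\mathcal L$-number in the sense of Lorden [11].

## V. Conclusion

We have determined the optimal delay under sampling right constraints up to $o(1)$ and given schemes that attain it. Greedy sampling has a uniformly bounded loss. That loss is removed by planning the early samples and by adapting the stopping threshold to the stored rights. The constants $K$ and $\kappa$ are characterized through (8) and (3), and we do not have closed forms for them in general. The rate of the remainders in Theorems 3–5 is left open.

## Appendix A: Proofs of Lemmas 1 and 2

**Proof of Lemma 1.** Consider functions $v(x)=\psi(e^{-x})$ with $\psi\ge0$ concave on $(0,\infty)$. Such a $\psi$ is nondecreasing. Since $\int e^{-l}f_1\le1$, Jensen's inequality gives $\mathcal Av\le v$. This class of functions is preserved by translations, mixtures, minima, decreasing limits and the addition of positive constants. Hence it contains every $u_j(\cdot,n)$ and $u(\cdot,n)$.

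We claim that $u_{j+1}(x,n)\le1+u_j(x+d,n)$. For $j=0$ this follows from $\mathcal Pu_0\le e^{-x-d}$. If it holds for $j$, then $u_{j+2}(x,n)\le2+\mathcal Pu_j(x+d,n)$. Also $u_{j+2}\le u_1\le1+e^{-x-d}$, so it holds for $j+1$.

In the limit, the function $\psi$ belonging to $u(\cdot,n)$ satisfies $\psi(z)-\psi((1-\rho)z)\le1$. Concavity gives $\rho z\psi'(z)\le1$, which proves (a). Since $\int l^-f_1\le1$, we have $\int l^+f_1\le D+1$. The Lipschitz bound then gives $u\le\mathcal Au+\bar c$.

Next we show by induction that $\mathcal Au_j(\cdot,n)\le u_j(\cdot,n+1)\le u_j(\cdot,n)$ for $n<C$. This is clear for $j=0$. If it holds for $j$, then $\hat u_j(\cdot,s)\le u_j(\cdot,s\wedge C)$ for all $s\ge0$, and so
$$\mathcal A\hat u_j(\cdot,s)\le\mathcal Au_j(\cdot,s\wedge C)=\hat u_j(\cdot,s+1)\le\hat u_j(\cdot,s).$$
Averaging over $s=n+\nu_1$ gives the two inequalities for $\mathcal Pu_j$. They pass to $u_{j+1}$ because $\mathcal A\min\{v,v'\}\le\min\{\mathcal Av,\mathcal Av'\}$. This proves (b).

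Finally, $e^xu(x,n)=\psi(z)/z$ with $z=e^{-x}$. It is continuous, nondecreasing in $x$, nonincreasing in $n$, and at most one. By (3), it equals one for $x\ge0$. It is less than one for $x<\log\rho$, because $u\le1+(1-\rho)e^{-x}$. This proves (c). ∎

**Proof of Lemma 2.** We use the following fact:
$$G\text{ concave}\quad\Longrightarrow\quad a\mapsto\int G(f_a/f_0)f_0\ \text{ is nonincreasing}.\tag{9}$$
Indeed, this function is concave in $a$, and by Jensen's inequality it is largest at $a=0$.

Put $x=Y_{k-1}+d-b$ and $n=(s_k-1)\wedge C$. At a miss, $r_k=0$. Otherwise, by (1),
$$r_k=\begin{cases}\int u(x+l_{a_k},n)f_{a_k}-\mathcal Au(x,n),&\mu_k=1,\\ u(x,s_k\wedge C)-\mathcal Au(x,n),&\mu_k=0.\end{cases}\tag{10}$$
Lemma 1(b) gives the bounds at a skip. For a sample, apply (9) to $G(t)=t\,u(x+\log t,n)$ with $G(0)=0$. This is the perspective of a nonnegative concave function, so it is concave. Hence $r_k\ge0$.

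For the upper bound, let $v$ be nonincreasing and $\beta$-Lipschitz. Since $l_a\ge l+\log a$ and $l_a\ge\log(1-a)$,
$$\int v(x+l_a)f_a\le a\Big[\mathcal Av(x)+\beta\log\frac1a\Big]+(1-a)\Big[v(x)+\beta\log\frac1{1-a}\Big]\le\mathcal Av(x)+\beta\chi(1-a).$$
The last step uses $v\le\mathcal Av+\beta(D+1)$ and $a\log(1/a)\le1-a$. Taking $v=u(\cdot,n)$ bounds $r_k$, and taking $v(x)=-x$ bounds $D-I(a)$.

The function $\chi$ is concave and increasing on $[0,1]$, and $\mathbb E(1-a_k)=P(\Lambda>k)\le(1-\rho)^k$. Thus $\mathbb E\chi(1-a_k)\le\chi((1-\rho)^k)$, which completes (a).

By (3), the process $k+u(Y_k-b,N_k)-\sum_{i\le k}r_i$ is a submartingale, and it is a martingale up to $\tau_b$. Moreover, $0\le u(Y_k-b,N_k)\le e^{b-Y_k}\le e^b$. Stop the process at $\tau\wedge j$ and let $j\to\infty$. This gives (5) and its equality cases. It also gives $\mathbb E\tau_b\le u(y-b,N)+\sum_k\mathbb Er_k$, which proves the last claim. ∎

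## Appendix B: Proofs of Theorems 1 and 2 and Corollary 1

**Proof of Theorem 1.** Clearly $\mathrm{PFA}=\mathbb Ee^{-Y_{\tilde\tau}}\le\alpha$. Take $e^b=1/(\alpha\rho)$. Then $b+\theta_n\ge L$ for all $n$, so $\tilde\tau\le\tau_b$. Lemma 2 gives
$$\mathbb E\tilde\tau\le u(y-b,N)+\varepsilon_0/\rho.\tag{11}$$
Hence $\mathrm{ADD}(\tilde\tau,\tilde\mu)\le u(y-b,N)-\mathbb E\Lambda+(\varepsilon_0+\alpha)/\rho$. By (2) and (5), every strategy with $\mathrm{PFA}\le\alpha$ has
$$\mathrm{ADD}\ge u(y-b,N)-\mathbb E\Lambda-(1-\alpha)/\rho .$$
The difference is at most $(1+\varepsilon_0)/\rho$, and (4) gives the stated bound.

For the second claim, take $p_0=1$ and $\pi=0$. From (1), $Y_{\tilde\tau}\ge L$ and $I(a)\le aD$, we get
$$d\,\mathbb E\tilde\tau\ge L-ND+D\sum_{k=1}^N(1-\rho)^k.$$
Compare this with the scheme that idles for $T$ slots, samples in the next $N$ slots, and stops at the first $k\ge T+N$ with $Y_k\ge L$. It satisfies
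$$\tau\le T+N+1+(L-Y_{T+N})^+/d,\qquad \mathbb EY_{T+N}\ge d(T+N)+ND-\varepsilon_T .$$
Thus $\mathbb E\tau\le1+(L-ND+\varepsilon_T)/d+o(1)$ as $\alpha\to0$. Letting $T,N\to\infty$, the supremum is at least $D(1-\rho)/(\rho d)-1\ge D(1-\rho)^2/\rho^2-1$. ∎

**Proof of Theorem 2.** Let $W$ be the minimum of (6). Apply Lemma 2 from slot $T$ onward, conditionally on $\mathcal F_T$. It shows that every strategy has $U_b\ge W$, and that $U_b(\delta(b,T))\le W+\varepsilon_T/\rho$. Hence
$$U_b(\delta(b,T))\le J_b+\varepsilon_T/\rho.\tag{12}$$
This also holds at $b_0$, where stopping at once is optimal by (2).

The PFA of $\delta(b_0,T)$ is $1-\pi>\alpha$. The PFA of $\delta(b,T)$ tends to zero as $b\to\infty$, because $J_b\le u(y-b,N)+\varepsilon_0/\rho=O(b)$. Bisection therefore yields $b_0\le b'<b''$ with
$$\mathrm{PFA}(\delta(b',T))>\alpha\ge\mathrm{PFA}(\delta(b'',T)),\qquad e^{b''}-e^{b'}\le(1-\rho)^T/\rho.$$
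Mix the two schemes so that $\mathrm{PFA}=\alpha$. By (12) and $J_{b'}\le J_{b''}$, the mixture satisfies
$$\mathrm{ADD}+\mathbb E\Lambda\le J_{b''}-(e^{b''}-1/\rho)\alpha+\big(\varepsilon_T+(1-\rho)^T\big)/\rho.$$
By (2), $J_b-(e^b-1/\rho)\alpha\le\mathrm{ADD}^*(\alpha)+\mathbb E\Lambda$ for all $b\ge b_0$. Now (4) proves the theorem. ∎

Letting $T\to\infty$ in this argument also gives
$$\mathrm{ADD}^*(\alpha)+\mathbb E\Lambda=\sup_{b\ge b_0}\{J_b-(e^b-1/\rho)\alpha\}.\tag{13}$$

**Proof of Corollary 1.** If $\mathrm{PFA}\le\alpha$, then Jensen's inequality and (1) give
$$L\le\mathbb EY_\tau\le y+d\,\mathbb E\tau+D\min\{N,\mathbb E\tau\}.$$
This proves the lower bound.

For the upper bound, let $k$ be the stated maximum, rounded up. Then $\mathbb E_1S_k\ge L$. By the $L^1$ law of large numbers, $\mathbb E_1|S_k-\mathbb E_1S_k|=o(L)$ uniformly in $N$. By (3) and Lemma 1,
$$u(x,N)\le k+\mathbb E_1u(x+S_k,N_k)\le k+1+\mathbb E_1(x+S_k)^-/\rho.$$
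At $x=y-L+\log\rho$ this is $k+o(L)$, and (11) finishes the proof. ∎

## Appendix C: Proof of Lemma 3

Run greedy observers from $n$ and $n+1$ rights with the same arrivals. Their stores differ by one until they merge, either through an overflow or through a miss of the lower observer. Only in the second case does the upper observer gain a sample.

Let $M_k(n)$ be the expected number of greedy samples in $k$ slots from state $n$. The coupling shows that $M_k(n)-M_k(0)\uparrow w(n)$. Conditioning on the first slot, with $N_0=n$,
$$M_{k+1}(n)-M_k(0)=\mathbb E[\tilde\mu_1+M_k(N_1)-M_k(0)].$$
Let $k\to\infty$. It follows that $M_{k+1}(0)-M_k(0)$ has a limit $\tilde p$, that $M_{k+1}(n)-M_k(n)$ has the same limit, and that
$$\mathbb E[\tilde\mu_1+w(N_1)]=\tilde p+w(n).\tag{14}$$

We use the Choquet–Deny theorem [15, XI.9]: if $\xi$ is non-arithmetic, then every bounded continuous $g$ with $g(z)=\mathbb Eg(z+\xi)$ for all $z$ is constant.

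By Lemma 1, $|u(x+z,n)-u(x,0)|\le|z|/\rho+\bar cn$. By the Arzelà–Ascoli theorem, every sequence tending to $-\infty$ has a subsequence $x_j$ along which $u(x_j+z,n)-u(x_j,0)$ converges, locally uniformly, to some $h(z,n)$. It suffices to identify $h$.

*Recurrent case.* Here $\mathbb EN_1<\infty$, so (3), Lemma 1(c) and dominated convergence give $h=1+\mathcal Ph$. For fixed $t$, the function $g(z,n)=h(z+t,n)-h(z,n)$ is bounded and satisfies $g=\mathcal Pg$. Stopping at the first miss gives $g(z,n)=\mathbb E_1[g(z+S_\eta,0)\mid N_0=n]$.

By the Choquet–Deny theorem, $g(\cdot,0)$ is constant, and hence so is $g$. This constant is additive and continuous in $t$. Therefore
$$h(z,n)=-\beta z-\gamma(n),\qquad \gamma(0)=0,\quad 0\le\gamma(n+1)-\gamma(n)\le\bar c .$$

Iterating $h=1+\mathcal Ph$ from $(0,0)$ gives $k=\beta\,\mathbb E_1S_k+\mathbb E_1\gamma(N_k)$. We have $\mathbb E_1S_k/k\to q$. We also have $\mathbb E_1N_k/k\to0$. For $C=\infty$, this holds because $N_k$ has the law of $\max_{0\le j\le k}\sum_{i\le j}(\nu_i-1)$ and $\mathbb E\nu_1\le1$. Hence $\beta=1/q$.

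By (14), the function $v=\gamma-Dw/q$ now satisfies $v(n)=\mathbb E_1[v(N_1)\mid N_0=n]$, and it has bounded increments. The coupled stores started from $n$ and $n+1$ differ by at most one and merge a.s. Thus $v(n+1)=v(n)$, so $v\equiv0$, as required.

*Transient case.* Let $m(n)$ be the expected total number of misses from state $n$. After each miss there is a fixed positive probability of no further miss, so $m(n)\le m(0)<\infty$. Consequently $\tilde p=1$, $w(n)=m(0)-m(n)$ and $\mathbb E_1m(N_k)\to0$.

Let $\bar u_j(x)$ and $\bar u(x)$ be the functions $u_j$ and $u$ for arrivals $\nu_k\equiv1$. They do not depend on $n$. We claim that
$$\bar u(x)\le u(x,n)\le\bar u(x)+\bar c\,m(n).\tag{15}$$
The left inequality follows from $u_j\ge\bar u_j$, which holds by induction because $\mathcal A\bar u_j\le\bar u_j$.

For the right inequality, we show $u\le\bar u_j+\bar c\,m$ by induction on $j$. The case $j=0$ is clear. If it holds for $j$, then using $u\le\mathcal Au+\bar c$ at a miss,
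$$\mathcal Pu(x,n)\le\mathcal A\bar u_j(x+d)+\bar c\,\mathbb E_1[m(N_1)+\mathbf 1_{\{s_1=0\}}]=\mathcal A\bar u_j(x+d)+\bar c\,m(n).$$
By (3), it then holds for $j+1$.

Pass to a further subsequence so that $\bar u(x_j+z)-u(x_j,0)\to\bar h(z)$. Then $\bar h(z)=1+\mathbb E_1\bar h(z+\xi)$. Applying the Choquet–Deny theorem to the increments of $\bar h$ gives $\bar h(z)=\bar h(0)-z/q$.

By (15), $0\le h-\bar h\le\bar c\,m$, and dominated convergence again gives $h=1+\mathcal Ph$. Since $\mathbb E_1S_k=qk-Dm(n)+o(1)$,
$$h(z,n)=\lim_{k\to\infty}\,[k+\mathbb E_1h(z+S_k,N_k)]=\bar h(0)-\frac{z-Dm(n)}{q}.$$
The condition $h(0,0)=0$ gives $\bar h(0)=-Dm(0)/q$, which identifies $h$. It also shows that in the transient case
$$u(x,0)-\bar u(x)\to Dm(0)/q\qquad\text{as }x\to-\infty.\tag{16}$$
∎

## Appendix D: Proof of Theorem 3

*Step 1: limits of the losses.* For each fixed $k$,
$$\sup_\mu\mathbb E|r_k-c_k/q|\to0\qquad\text{as }b\to\infty.\tag{17}$$
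To see this, note that $\mathbb EY_k\le y+k(d+D)$ and $s_k\le N+\nu_1+\dots+\nu_k$. So the pair $(Y_{k-1},s_k)$ is tight, uniformly in $\mu$.

On a bounded set of values of this pair, $a_k$ stays away from one. For such $a$, the variables $l_a$ under $f_a$ are uniformly integrable, since $\log(1-a)\le l_a\le l^+$, $f_a\le f_0+f_1$ and $\int l^+(f_0+f_1)<\infty$. Lemma 3 and the Lipschitz bound, applied in (10), therefore give $r_k\to c_k/q$ uniformly on that set. Both $r_k$ and $c_k$ are bounded, so (17) follows.

*Step 2: lower bound.* Consider strategies, indexed by $b$, whose PFA tends to zero. For fixed $T$ and $M$,
$$P(\tau<T)\le e^M\,\mathrm{PFA}+\sum_{k<T}P(Y_k>M),$$
so $P(\tau<T)\to0$. Keep only the first $T$ losses in (5), apply (17), and then let $T\to\infty$, using (7). This gives
$$\liminf_{b\to\infty}\,[U_b-u(y-b,N)]\ge K'/q.\tag{18}$$
Here $K'=K$ in general, and we may take $K'=K^\mu$ if all the strategies use the same rule $\mu$.

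At $b=b_\alpha$, the constraint $\mathrm{PFA}\le\alpha$ means $e^b\,\mathrm{PFA}\le1/q$. Since $\mathrm{ADD}\ge\mathbb E\tau-\mathbb E\Lambda$, we obtain
$$\liminf_{\alpha\to0}\,[\mathrm{ADD}-u(y-b_\alpha,N)]\ge(K'-1)/q-\mathbb E\Lambda.\tag{19}$$

*Step 3: calibration.* Suppose that strategies $\delta_b$ satisfy
$$U_b(\delta_b)\le u(y-b,N)+K'/q+o(1),\tag{20}$$
with $K'<\infty$ as in Step 2. Their PFA tends to zero, because $u(y-b,N)=O(b)$. For fixed $z$, apply (18) to $U_{b+z}(\delta_b)$, subtract (20), and use Lemma 3. This gives
$$(e^z-1)\,e^b\,\mathrm{PFA}(\delta_b)\ge z/q-o(1).$$
Letting $z\downarrow0$ and $z\uparrow0$, we find $e^b\,\mathrm{PFA}(\delta_b)\to1/q$.

Hence there are $z_\alpha\to0$ such that $b=b_\alpha+z_\alpha$ gives $\mathrm{PFA}\le\alpha$. For this $b$, (20) yields
$$\mathrm{ADD}(\delta_b)\le u(y-b_\alpha,N)+(K'-1)/q-\mathbb E\Lambda+o(1),$$
which matches (19).

*Step 4: parts (a) and (b).* Let $\mu$ have a finite expected number of skips. By Lemma 2(a), $\mathbb Er_k$ is bounded by a summable sequence that does not depend on $b$. So (17) gives $\sum_k\mathbb Er_k\to K^\mu/q$, and Lemma 2(b) shows that $(\tau_b,\mu)$ satisfies (20) with $K'=K^\mu$.

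A rule that attains $K_T$ and is greedy after slot $T$ has at most $T$ skips, and $K^\mu\le K+\varepsilon_T$. Letting $T\to\infty$ and using (19) proves (a). Part (b) then follows from (19) and Step 3.

*Step 5: part (c).* Under $\mu^*$, the fixed point equation gives
$$K=\sum_{k\le T}\mathbb Ec_k+\mathbb EK(\pi_T,N_T)\ge\sum_{k\le T}\mathbb Ec_k .$$
Hence $K^{\mu^*}=K\le\varepsilon_0$. If $\inf_s\Delta_s>0$, the expected number of skips is at most $K/(D\inf_s\Delta_s)$. It remains to check this condition.

- If $p_0=0$ or $C=0$, then $\Delta_s\equiv1$.
- If $C<\infty$ and $P(\nu_1\ge2)>0$, then $C$ initial arrivals of size at least two fill both coupled stores without a miss.
- If $C=\infty$ and $\mathbb E\nu_1>1$, then $\Delta_s$ is at least the probability of never missing from an empty store, which is positive. ∎

## Appendix E: Proof of Theorem 4

Put $\zeta=u-\mathcal Pu$. By Lemma 1, $\mathcal Pu(x,n)\le\mathbb Eu(x+d,(n+\nu_1)\wedge C)\le u(x,n)$. Together with (3), this gives
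$$\mathbf 1_{\{x<\log\rho\}}\le\zeta(x,n)\le1.$$
For any stopping time $\sigma$ of the arrival sequence with finite mean,
$$u(x,n)=\mathbb E_1\Big[u(x+S_\sigma,N_\sigma)+\sum_{0\le k<\sigma}\zeta(x+S_k,N_k)\Big].\tag{21}$$
This follows by optional stopping at $\sigma\wedge j$. The remainder vanishes because $\mathbb E_1u(x+S_j,N_j)\le e^{-x}(1-\rho)^j$.

We use three standard facts.

- **Key renewal theorem** [15, XI.1 and XI.9]. Let $\xi_i$ be i.i.d. with mean in $(0,\infty)$, and let $\varphi$ be directly Riemann integrable. In the non-arithmetic case, $\sum_{j\ge0}\mathbb E\varphi(x+\xi_1+\dots+\xi_j)\to\int\varphi/\mathbb E\xi_1$ as $x\to-\infty$. If the span is $\omega$, the sum converges along each sequence $x-i\omega$, $i\to\infty$.
- **First passage** [16, Ch. 3]. If $\mathbb E\nu_1<1$ and $\mathbb E\nu_1^2<\infty$, then the time at which the walk $\sum(\nu_i-1)$ first becomes negative has a finite second moment.
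- **Maximum** [17]. In the exceptional case, the supremum of this walk has infinite mean.

*Part (a).* By Theorem 3(a) and Lemma 3,
$$\mathrm{ADD}^*(\alpha)=u(-b_\alpha,0)+\frac{K-1-y-Dw(N)}{q}-\mathbb E\Lambda+o(1).$$
It therefore suffices to study $F(x)=u(x,0)-x^-/q$ as $x\to-\infty$. We take $N_0=0$ under $P_1$.

Suppose first that the constraint is recurrent and not exceptional. Then $\mathbb E_1\eta^2<\infty$. For $C<\infty$, this holds because $C+1$ consecutive slots without an arrival force a miss. The misses form a renewal process of rate $1-\tilde p=1/\mathbb E_1\eta$. Hence
$$\mathbb E_1\xi=(d+D)\mathbb E_1\eta-D=q\,\mathbb E_1\eta .$$

Let $\varphi(x)=F(x)-\mathbb E_1F(x+\xi)$, which is continuous. We have $|F(x)|\le(1+1/q)e^{-x}$ and $\mathbb E_1e^{-\xi}\le1-\rho$. Thus $\varphi(x)=O(e^{-x})$, and for independent copies $\xi_i$ of $\xi$,
$$F(x)=\sum_{j\ge0}\mathbb E\varphi(x+\xi_1+\dots+\xi_j).$$
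For $x\le0$, (21) with $\sigma=\eta$ gives
$$\varphi(x)=\frac1q\,\mathbb E_1(x+\xi)^+-\mathbb E_1\sum_{k<\eta}\big[1-\zeta(x+S_k,N_k)\big].\tag{22}$$

The second expectation in (22) lies between zero and the monotone function $\mathbb E_1\sum_{k<\eta}\mathbf 1_{\{x+S_k\ge\log\rho\}}$. This function is integrable over $x\le0$, because $\mathbb E_1\sum_{k<\eta}|S_k|$ is at most a constant times $\mathbb E_1\eta^2$.

The first term in (22) is also monotone. It is integrable over $x\le0$ if and only if $\mathbb E_1(\xi^+)^2<\infty$. This is equivalent to $\int l^2f_1<\infty$, since $\eta$ is independent of the observations, $\mathbb E_1\eta^2<\infty$, $P_1(\eta>1)>0$ by (NA), and $\int e^{-l}f_1\le1$.

If $\int l^2f_1<\infty$, then $\varphi$ is directly Riemann integrable and $F$ has a finite limit. This gives the stated expansion. If $\int l^2f_1=\infty$, delete the first term of (22) on $x<-M$. The result is a directly Riemann integrable minorant of $\varphi$ whose integral tends to infinity with $M$. Hence $F\to\infty$.

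In the transient case, apply the same argument to $\bar u$, with $1$ in place of $\eta$ and $\xi=d+l(X_1)$, and then use (16).

In the exceptional case, $w(n)=n$. So (14) gives $\mathbb E_1S_k=qk-D\,\mathbb E_1N_k$, and $\mathbb E_1N_k\uparrow\infty$. By (21), $u(\log\rho-t,0)\ge\sum_kP_1(S_k<t)$. Integrating and using Jensen's inequality, for every fixed $M>0$ we get
$$\int_{-\infty}^tu(\log\rho-t',0)\,dt'\ge\sum_{k\ge0}(t-\mathbb E_1S_k)^+\ge\frac{(t+M)^2}{2q}-O(1)\qquad(t\to\infty).$$
If $F$ were bounded above, the left side would be at most $t^2/(2q)+O(t)$. This is impossible for large $M$.

*Part (b).* Let $\omega$ be the span of $\xi$. The function $\varphi$ above is still directly Riemann integrable, so $u(x-j\omega,0)-j\omega/q$ converges as $j\to\infty$. The same holds for $u(x-j\omega,n)-j\omega/q$. In the recurrent case this follows from (21) at the first miss and dominated convergence. In the transient case $p_0=0$, so $u=\bar u$. By the Lipschitz bound, the convergence is locally uniform in $x$.

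Put $R_T(b)=\inf_\mu\sum_{k\le T}\mathbb Er_k$. The argument in Step 1 of Appendix D shows that $R_T(b+j\omega)$ converges as $j\to\infty$. Nearly optimal strategies for $J_b$ have $\mathrm{PFA}\to0$, and hence $P(\tau<T)\to0$. So Lemma 2 gives
$$R_T(b)-o(1)\le J_b-u(y-b,N)\le R_T(b)+\varepsilon_T/\rho.$$
Since $T$ is arbitrary, $J_{b+j\omega}-j\omega/q$ converges for every $b$. These functions are concave in $e^b$, so the convergence is locally uniform and the limit is continuous. Thus $J_b=b/q+\Pi_0(b)+o(1)$, where $\Pi_0$ is continuous and $\omega$-periodic.

Substitute $b=L+z$ in (13). Since $z/q-e^z\to-\infty$ as $|z|\to\infty$, only bounded $z$ matter. This proves (b) with
$$\Pi(L)=\sup_z\{z/q-e^z+\Pi_0(L+z)\}-\mathbb E\Lambda .$$
∎

## Appendix F: Proof of Theorem 5

With unit arrivals, two coupled greedy stores can merge only through a miss, and they do so a.s. Hence $\Delta_s=0$ for $1\le s\le C$, while $\Delta_{C+1}=1$.

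*Part (a).* The operator $\mathcal B$ preserves concavity, because $I$ is convex and the perspective of a concave function is concave. So $K_T$ and $H_T$ are concave in $a$.

Put $\Gamma(a)=I(\Phi(a))-I(a)$, which is positive for $a<1$. For bounded concave $g$,
$$\mathcal B(g\circ\Phi)\ge(\mathcal Bg)\circ\Phi+\Gamma.\tag{23}$$
To see this, let $z=1-\Phi(a)$ and $G(t)=t\,g(1-z/t)$, which is concave on $[z,\infty)$. The integrals on the two sides of (23) are $\int G(f_a/f_0)f_0$ and $\int G(f_{\Phi(a)}/f_0)f_0$. So (23) follows from (9), applied on $[0,\Phi(a)]$.

We show by induction on $T$ that
$$\mathcal BK_T(\cdot,n)\ge K_T(\cdot,n+1)+\Gamma,\qquad n<C.\tag{24}$$
For $T=0$ this says $D\ge I\circ\Phi$. Assume it for $T$. Then $H_T(\cdot,s)=K_T(\cdot,s)$ for $s\le C$. Also $H_T(\cdot,C+1)=\mathcal BK_T(\cdot,C)$, since $\mathcal Bg\le D+g$ for concave $g$. Hence $\mathcal BH_T(\cdot,s)\ge H_T(\cdot,s+1)$ for $s\le C$. By (8) and (23), for $n<C$,
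$$\mathcal BK_{T+1}(a,n)\ge\mathbb E\,\mathcal BH_T(\Phi(a),n+\nu_1)+\Gamma(a)\ge K_{T+1}(a,n+1)+\Gamma(a).$$
This proves (24). Thus the saving rule attains every $K_T$, and so it attains $K$.

By (24), sampling in the first slot when $1\le s_1\le C$ costs at least $\Gamma(\Phi(\pi))$ more than skipping. This event has probability at least $p_0\wedge p_1$. Hence $K^{\tilde\mu}-K\ge(p_0\wedge p_1)\Gamma(\Phi(\pi))$, and Theorem 3(b) completes (a).

*Part (b).* Put $T=\lceil b^{1/3}\rceil$. The stopping time satisfies $\tau\le\tau_b$. At time $\tau$, the difference $e^{b-Y_\tau}-u(Y_\tau-b,N_\tau)$ is at most $1/\rho$, and it is zero if $N_\tau=0$. By Lemma 2,
$$U_b\le u(y-b,N)+\sum_k\mathbb E[\mu_kr_k]+\sum_{k\le T}\mathbb E[(1-\mu_k)r_k]+\frac{P(N_\tau>0)}{\rho}.\tag{25}$$
We treat the last three terms in turn.

For fixed $k$ and large $b$, the scheme agrees with the saving rule up to slot $k$. The skips of that rule have $c_k=0$. So (17), the bound $\mathbb E[\mu_kr_k]\le\chi((1-\rho)^k)/\rho$ and part (a) give $\sum_k\mathbb E[\mu_kr_k]\to K/q$.

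At a skip, $r_k=u(x,n+1)-\mathcal Au(x,n)$, where $n<C$ and $x=Y_{k-1}+d-b$. Apply (21) to both terms, with $\sigma$ equal to the first miss $\eta$ of the greedy observer started from $n$. At that time both stores are empty. The upper observer has taken $\eta$ samples. The lower one has taken $\eta-1$, and $\mathcal A$ supplies one more independent log-likelihood ratio $l'$. So the terminal terms have the same expectation and cancel. With $S_k$ referring to the lower observer,
$$u(x,n+1)-\mathcal Au(x,n)\le\mathbb E_1\sum_{k<\eta}\mathbf 1_{\{x+l'+S_k\ge\log\rho\}}=O(1/|x|)\qquad(x\to-\infty).$$
The last step uses Markov's inequality and $\mathbb E_1\eta^2<\infty$.

By (1), $P(Y_k>b/2)=O(T/b)$ for $k\le2T$. Since $r_k\le\bar c$ at a skip, the second sum in (25) is $O(T^2/b)=o(1)$.

The same estimate gives $P(\tau\le2T)=O(T^2/b)$. After slot $T$ the store never grows, and a nonempty store shrinks in every slot without an arrival. Hence $P(N_\tau>0)\le P(\tau\le2T)+P(N_{2T}>0)\to0$.

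Thus (20) holds with $K'=K$, and Step 3 of Appendix D finishes the proof. ∎
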